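# The exact scope of Chew's theorem on unique normal forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce coherence, a decidable condition on term rewriting systems which is strictly weaker than Chew's compatibility. We show that every coherent system has unique normal forms, even when combined with the untyped λ-calculus. For constructor rules with constructor right-hand sides we prove the converse: a system which is not coherent becomes inconsistent once destructors and recursion are added.

## 1 Introduction

Each of the following three term rewriting systems (TRSs) is terminating and confluent:

$$
\begin{array}{lll}
\mathsf C(z,x,x)\to x & \mathsf C(\mathsf T,x,y)\to x & \mathsf C(\mathsf F,x,y)\to y\\[2pt]
\mathsf J(x,x)\to x & \mathsf J(\mathsf T,\mathsf F)\to \mathsf E\\[2pt]
\mathsf D(x,x)\to \mathsf T & \mathsf D(\mathsf T,\mathsf F)\to \mathsf F
\end{array}
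$$

Non-left-linear rules of this kind usually destroy confluence when they are added to Combinatory Logic or to the λ-calculus [10]. One may still hope for the unique normal form property (UN): convertible normal forms are identical. We ask for which rules this hope is justified.

Systems whose left-hand sides do not overlap even after linearization, called *strongly non-overlapping*, have UN [11, 18]. Chew's theorem [5] extends this to *compatible* systems, which include Combinatory Logic with the parallel conditional $\mathsf C$. Its first complete proof is due to Mano and Ogawa [13], who also gave a sufficient condition for higher-order systems [12]. De Vrijer [18] proposed to derive UN from the confluence of a conditional linearization, and did so for the parallel conditional. Czajka [6] proved confluence of a second linearization of that system, solving problem 15 of the RTA list. Further criteria based on linearization appear in [17, 2]. All these results give sufficient conditions only.

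We call a TRS *coherent* if its linearized left-hand sides overlap only at the root, and partial instances of left-hand sides which do not contradict each other yield results which do not contradict each other (Definition 1). We prove the following.

1. **Every coherent TRS has UN, and so does its union with the untyped λβ-calculus** (Theorem 13). Coherence is decidable for finite systems and strictly weaker than compatibility. Some coherent systems have no confluent conditional linearization, so that method cannot yield this theorem.

2. **The condition is exact.** Consider constructor systems whose right-hand sides are constructor terms. Such a system has UN in all orthogonal extensions iff it is consistent with the λ-calculus with destructors iff it is coherent (Theorem 16).

3. **If only the left-hand sides are known, then strong non-overlap is exact**, for arbitrary sets of left-hand sides (Theorem 18).

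Thus the rules for $\mathsf C$ and $\mathsf J$ are safe, and those for $\mathsf D$ are not. The rules for $\mathsf D$ do not overlap even under substitutions of infinite terms. Consequently, the theorem of Kahrs and Smith [9] that all non-ω-overlapping systems have UN cannot hold as stated. Section 2 contains a four-rule example on which this can be checked directly.

We do not treat η-reduction. Coherence also excludes overlaps below the root, so it does not cover surjective pairing and does not subsume the criteria of [17, 2].

## 2 Proof overview

For the basic notions of rewriting and of the λ-calculus see [16, 3]. We write $\equiv$ for syntactic identity and $=_R$ for conversion in $R$. The subscript is dropped in calculations within a fixed system.

We begin with what can go wrong. Add two recursive definitions to the rules for $\mathsf D$:

$$
\mathsf B(x,y)\to \mathsf D(\mathsf B(y,x),y)\qquad\qquad \mathsf A\to \mathsf B(\mathsf A,\mathsf F).
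$$

Then

$$
\begin{aligned}
&\mathsf B(\mathsf F,\mathsf A)=\mathsf D(\mathsf B(\mathsf A,\mathsf F),\mathsf A)=\mathsf D(\mathsf A,\mathsf A)=\mathsf T,\\
&\mathsf A=\mathsf B(\mathsf A,\mathsf F)=\mathsf D(\mathsf B(\mathsf F,\mathsf A),\mathsf F)=\mathsf D(\mathsf T,\mathsf F)=\mathsf F,\\
&\mathsf T=\mathsf B(\mathsf F,\mathsf A)=\mathsf B(\mathsf F,\mathsf F)=\mathsf B(\mathsf A,\mathsf F)=\mathsf F.
\end{aligned}
$$

The use of nested fixed points to make two arguments equal goes back to Klop's counterexample to confluence [10]. It also underlies Plotkin and Simpson's proof that a Mal'cev operator is inconsistent with the λ-calculus (see [14]).

The rules for $\mathsf D$ are not monotone. Reading $\bot$ as "unknown", they give $\mathsf D(\bot,\bot)=\mathsf T$, and more information about the arguments changes the answer to $\mathsf F$. In contrast, $\mathsf J(\bot,\bot)=\bot$ contradicts nothing. In Section 5 we show that every conflict between partial instances of rules, provided it can be observed, reduces to the above calculation.

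When there is no conflict, the rules have a continuous model on partial trees (Lemma 7). This proves consistency, but it does not prove UN. For instance, if $\mathsf D(x,x)\to\mathsf T$ is the only rule, then the model gives the normal form $\mathsf D(\mathsf T,\mathsf F)$ the value $\mathsf T$.

The model does, however, separate $\mathsf T$ from $\mathsf F$. We therefore label function symbols with the values of their arguments, as in Zantema's semantic labelling [19]. No labelled rule has the root symbol of the labelled term $\mathsf D(\mathsf T,\mathsf F)$, so a model of the labelled system separates this term from $\mathsf T$. The central point is that the labelled system is again coherent (Lemma 10). Hence the construction can be repeated, and each round separates larger normal forms (Lemma 12).

## 3 Definitions

Signatures and TRSs may be infinite. As usual, in a rule $l\to r$ the term $l$ is not a variable and contains all variables of $r$. For a TRS $R$ over $\Sigma$, the system $\lambda R$ has the terms

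$$
M ::= x \mid \lambda x.M \mid M\,M \mid f(M,\dots,M)\qquad (f\in\Sigma),
$$

taken up to α-conversion. Its reduction is generated by β and by all instances of the rules of $R$. If $\lambda R$ has UN, then so has $R$. A system is *consistent* if distinct variables are not convertible. Clearly UN implies consistency.

A *partial term* is a finite ground term built from $\bot$ and arbitrary function symbols, not necessarily from $\Sigma$. We write $a\le b$ if $b$ arises from $a$ by replacing some occurrences of $\bot$ with partial terms. Two partial terms *clash* at a position if they have different function symbols there, where $\bot$ does not count as a function symbol. They *agree*, written $a\uparrow b$, if they clash nowhere. Equivalently, they have a common upper bound.

By $t^\bot$ we denote the first-order term $t$ with all variables replaced by $\bot$. Thus $s^\bot\uparrow t^\bot$ iff the linearizations of $s$ and $t$, with disjoint variables, are unifiable. A *pattern* of $R$ is a proper non-variable subterm of a left-hand side.

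**Definition 1.** A TRS $R$ is *coherent* if the following hold.

- **(C1)** There is no pattern $p$ and left-hand side $l$ with $p^\bot\uparrow l^\bot$.
- **(C2)** For all rules $l\to r$ and $l'\to r'$, and all substitutions $\sigma,\tau$ of partial terms, $l\sigma\uparrow l'\tau$ implies $r\sigma\uparrow r'\tau$.

Condition (C2) always holds for a rule paired with itself, because $l\sigma\uparrow l\tau$ implies $\sigma(x)\uparrow\tau(x)$ for every variable $x$ of $l$. A TRS is strongly non-overlapping iff (C1) holds and $l^\bot\uparrow l'^\bot$ never holds for left-hand sides of distinct rules. Such systems are therefore coherent.

A *linearization* of $l\to r$ is a left-linear rule $\hat l\to\hat r$ such that $\hat l\theta\equiv l$ and $\hat r\theta\equiv r$ for some substitution $\theta$ of variables for variables. A TRS is *compatible* [5, 13] if any two of its rules, possibly the same, have linearizations which overlap at most at the root, and only with a trivial critical pair.

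**Lemma 2.** *Every compatible TRS is coherent.*

*Proof.* Condition (C1) is immediate. For (C2), let $u$ be an upper bound of $l\sigma$ and $l'\tau$. The linearizations provided by compatibility both apply at the root of $u$, and they give the same result. This result is an upper bound of $r\sigma$ and $r'\tau$. ∎

**Example 3.** The rules for $\mathsf J$ are coherent, because $\mathsf J(a,a)\uparrow\mathsf J(\mathsf T,\mathsf F)$ forces $a\equiv\bot$. They are not compatible, because a linearization of the first rule sends $\mathsf J(\mathsf T,\mathsf F)$ to $\mathsf T$ or to $\mathsf F$.

The following system is also coherent:

$$
\mathsf f(x,\mathsf s(x))\to x\qquad \mathsf f(\mathsf s(y),y)\to y\qquad \mathsf a\to\mathsf s(\mathsf b)\qquad \mathsf b\to\mathsf s(\mathsf a).
$$

Indeed, suppose $u\uparrow \mathsf s(v)$ and $\mathsf s(u)\uparrow v$. Write $u\equiv\mathsf s^m(u')$ and $v\equiv \mathsf s^n(v')$ with $m,n$ maximal. By symmetry assume $m\le n$. Then $u\uparrow\mathsf s(v)$ forces $u'\equiv\bot$, so $u\le v$.

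In this system $\mathsf a=\mathsf f(\mathsf a,\mathsf s(\mathsf a))=\mathsf f(\mathsf s(\mathsf b),\mathsf b)=\mathsf b$. The reducts of $\mathsf a$ are the terms $\mathsf s^{2k}(\mathsf a)$ and $\mathsf s^{2k+1}(\mathsf b)$, and none of them is a reduct of $\mathsf b$. Conditional linearization changes neither the conversion relation nor these reducts. Hence no conditional linearization of the system is confluent.

**Proposition 4.** *Coherence of a finite TRS is decidable.*

*Proof.* Condition (C1) is a finite test. For (C2), fix two rules whose sides have height at most $h$. A *branch* of a term is the word of letters $(f,i)$, each recording a symbol and the argument chosen, along a path from the root, followed by the function symbol at the end of the path.

If $\sigma,\tau$ violate (C2), then $r\sigma$ and $r'\tau$ have branches $wc$ and $wc'$ with $c\ne c'$. Replace by $\bot$ all parts of $\sigma$ and $\tau$ which do not lie on these branches. The left-hand sides can only decrease, so we still have a violation. It is now determined by the triple $(w,c,c')$.

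Every branch of $l\sigma$ is a branch of $l$, or arises from an initial part of $wc$ by exchanging a prefix of length at most $h$ for a path of $l$. The same holds for $l'\tau$ and $wc'$. So whether a triple determines a violation is decided by finitely many comparisons of words. In each comparison, a letter or symbol is compared only with one from the two rules, or with one at distance at most $2h$ in the triple.

Proceeding from left to right, we may replace the symbols not occurring in the two rules by symbols from a fixed set of $2h+2$ symbols of arity $2h+2$, preserving all equalities and inequalities of letters and of symbols within that distance. Over the resulting finite alphabet, the violating triples are recognized by a finite automaton which stores the last $2h+1$ letters and the state of each comparison. Its emptiness is decidable. ∎

## 4 Uniqueness proof

Throughout this section $R$ is coherent. We first construct a model. To interpret abstractions we need trees whose leaves may hold functions.

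A *basis* is a poset with a least element in which every finite, pairwise bounded subset has a least upper bound. A *domain* is the ideal completion of a basis. We use the following standard facts [1, 15].

- A subset of a domain has a least upper bound if all its finite subsets are bounded.
- If $\mathcal D$ is a domain and $I$ is a set, then the maps $I\times\mathcal D\to\mathcal D$ which are continuous in the second argument form a domain $[\mathcal D\to\mathcal D]^I$.
- This operation preserves limits of ω-chains of embedding–projection pairs.

For a basis $\mathcal B$, a *$\mathcal B$-term* is a partial term which may also contain *function leaves* $\langle b\rangle$ with $b\in\mathcal B$. We extend the order by $\bot<\langle b\rangle$, and by $\langle b\rangle\le\langle b'\rangle$ iff $b\le b'$. Agreement again means having a common upper bound. Finitely many pairwise agreeing $\mathcal B$-terms have a least upper bound.

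**Lemma 5.** *Let $l\to r$ and $l'\to r'$ be rules, and let $\sigma,\tau$ be substitutions of $\mathcal B$-terms.*

1. *If $l\sigma\uparrow l'\tau$ then $r\sigma\uparrow r'\tau$.*
2. *If $l\sigma\le l'\tau$ then $r\sigma\le r'\tau$.*

*Proof.* Let $c,c'$ be distinct fresh constants.

1. Suppose $r\sigma$ and $r'\tau$ do not agree. Assume first that at some position they have two different function symbols, or a function symbol and a function leaf. Replacing all function leaves in $\sigma,\tau$ by $c$ then contradicts (C2).

   Otherwise, at some position they have leaves $\langle b\rangle$ and $\langle b'\rangle$ with no upper bound. Replace $\langle b\rangle$ in $\sigma$ by $c$, replace $\langle b'\rangle$ in $\tau$ by $c'$, and replace all remaining function leaves by $\bot$. The left-hand sides still agree and the right-hand sides clash, contradicting (C2).

2. By the first part $r\sigma\uparrow r'\tau$. So if $r\sigma\not\le r'\tau$, then there is a position of one of two kinds.
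   - There $r'\tau$ has $\bot$ and $r\sigma$ does not. Replace every $\bot$ in $\tau$ by $c$.
   - There $r\sigma$ has $\langle b\rangle$ and $r'\tau$ has $\langle b'\rangle$, with $b\not\le b'$. In $\sigma$, replace $\langle b\rangle$ by $c$ and the other function leaves by $\bot$. In $\tau$, replace the leaves $\ge\langle b\rangle$ by $c$ and the other function leaves by $c'$.

   In both cases the inequality between the left-hand sides is preserved and the right-hand sides no longer agree. This contradicts the first part. ∎

Let $@$ be a new binary symbol. A $\mathcal B$-term over $\Sigma\cup\{@\}$ is *rigid* if none of its subterms of the form $f(a_1,\dots,a_n)$ agrees with $l^\bot$ for a left-hand side $l$. This adapts the direct approximants of Huet and Lévy [8].

Disagreement is preserved when a term increases. Hence the least upper bound of agreeing rigid terms is rigid, and the rigid terms form a basis. We denote its ideal completion by $\mathcal D(\mathcal B)$. By (C1), if $p$ is a pattern and the values of $\sigma$ are rigid, then $p\sigma$ is rigid.

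**Lemma 6.** *For every set $I$ there is a basis $\mathcal B$ whose ideal completion is isomorphic to $[\mathcal D(\mathcal B)\to\mathcal D(\mathcal B)]^I$.*

*Proof.* Rigidity does not depend on which elements occupy the function leaves. So an embedding–projection pair between the completions of two bases, applied to the leaves, induces one between the corresponding domains of rigid terms.

Let $\mathcal B_0$ have one element, and let $\mathcal B_{n+1}$ be the basis of $[\mathcal D(\mathcal B_n)\to\mathcal D(\mathcal B_n)]^I$. We obtain a chain of embeddings. Let $\mathcal B$ be its union. Terms are finite, so $\mathcal D(\mathcal B)$ is the limit of the domains $\mathcal D(\mathcal B_n)$. The claim follows because the function space operation preserves this limit. ∎

Fix such a basis and write $\mathcal D$ for $\mathcal D(\mathcal B)$. We identify an element of $\mathcal D$ with the least upper bound of its members, computed position by position. This is a possibly infinite tree, which may have leaves $\bot$ and $\langle\varphi\rangle$ with $\varphi\in[\mathcal D\to\mathcal D]^I$. For $d_1,\dots,d_n\in\mathcal D$, the tree $f(\vec d)$ belongs to $\mathcal D$ iff $f(\vec a)$ is rigid for some $\vec a\le\vec d$. In particular, every instance of a pattern by elements of $\mathcal D$ belongs to $\mathcal D$.

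**Lemma 7.** *There are continuous operations $f_{\mathcal D}$ on $\mathcal D$, for $f\in\Sigma\cup\{@\}$, such that:*

1. *if the tree $f(\vec d)$ belongs to $\mathcal D$, then $f_{\mathcal D}(\vec d)=f(\vec d)$;*
2. *the two sides of every rule have the same value under every valuation in $\mathcal D$.*

*Proof.* Let $f_0(\vec d)$ be $f(\vec d)$ if this tree belongs to $\mathcal D$, and $\bot$ otherwise. This operation is continuous.

Given continuous operations $f_k$, let $\mathrm{val}_k(u)$ be the value of the $\mathcal B$-term $u$ when each $f$ is interpreted by $f_k$, and $\bot$ and the function leaves by themselves. The map $\mathrm{val}_k$ is monotone. Put

$$
f_{k+1}(\vec d)=f_0(\vec d)\sqcup\bigsqcup\{\mathrm{val}_k(r\sigma)\mid (l\to r)\in R,\ \sigma\text{ has rigid values},\ l\sigma\le f(\vec d)\}.\tag{$*$}
$$

We check that this least upper bound exists. If $f(\vec d)\in\mathcal D$, then the displayed set is empty, since otherwise a rigid term $f(\vec a)\le f(\vec d)$ would agree with $l^\bot$. If $f(\vec d)\notin\mathcal D$, then $f_0(\vec d)=\bot$. Finitely many terms $l_i\sigma_i\le f(\vec d)$ agree pairwise. By Lemma 5(1) the terms $r_i\sigma_i$ have an upper bound $u$, and $\mathrm{val}_k(u)$ bounds their values.

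The operation $f_{k+1}$ is continuous because each $l\sigma$ is compact. By induction $f_k\le f_{k+1}$. The limits $f_{\mathcal D}=\bigsqcup_k f_k$ satisfy $(*)$ with the corresponding map $\mathrm{val}$ in place of $\mathrm{val}_k$. The first claim follows. In particular, $\mathrm{val}(a)=a$ for rigid $a$.

By continuity, it suffices to prove the second claim for a valuation $\tau$ with rigid values. Let $l\to r$ be a rule. The arguments of $l\tau$ are rigid, and $l\tau\notin\mathcal D$. Hence

$$
\mathrm{val}(l\tau)=\bigsqcup\{\mathrm{val}(r'\sigma)\mid (l'\to r')\in R,\ \sigma\text{ has rigid values},\ l'\sigma\le l\tau\}.
$$

This set contains $\mathrm{val}(r\tau)$, which is its greatest element by Lemma 5(2). ∎

We turn to labelling. From now on we assume that $\Sigma$ contains infinitely many constants not occurring in $R$. Replacing the free variables of a normal form by distinct fresh constants gives a normal form. So it suffices to prove UN for closed terms.

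By a *congruence* we mean an equivalence relation $\approx$ on the closed terms of $\lambda R$ which contains conversion and is preserved by application and by all symbols of $\Sigma$. Let $\rho$ map variables to $\approx$-classes. We write $|M|\rho$ for the class obtained by substituting representatives for the free variables of $M$. It does not depend on the representatives, because $M[\vec N/\vec x]=_\beta(\lambda\vec x.M)\vec N$.

A *node* is a tuple $(f,K_1,\dots,K_n)$ consisting of an $n$-ary symbol and $n$ classes. Its *value* is the class $f(K_1,\dots,K_n)$. The node of $f(M_1,\dots,M_n)$ under $\rho$ is $(f,|M_1|\rho,\dots,|M_n|\rho)$.

A *labelling* assigns to each node a function symbol of the same arity, called its label. For a first-order term $t$, let $t^\rho$ arise by replacing the root symbol of every non-variable subterm with the label of its node under $\rho$. The *labelled system* consists of the rules $l^\rho\to r^\rho$, for all rules $l\to r$ of $R$ and all $\rho$. It is an ordinary unsorted TRS.

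Suppose the labelled system is coherent. Apply Lemmas 6 and 7 to it, taking for $I$ the set of classes. For $\rho$ as above and a valuation $\eta$ in $\mathcal D$, define

$$
\begin{aligned}
[\![x]\!]\rho\eta&=\eta(x),\\
[\![f(M_1,\dots,M_n)]\!]\rho\eta&=g_{\mathcal D}([\![M_1]\!]\rho\eta,\dots,[\![M_n]\!]\rho\eta),\\
[\![\lambda x.M]\!]\rho\eta&=\big\langle (K,d)\mapsto[\![M]\!]\,\rho[K/x]\,\eta[d/x]\big\rangle,\\
[\![M\,N]\!]\rho\eta&=
\begin{cases}
\bot&\text{if }[\![M]\!]\rho\eta=\bot,\\
\varphi(|N|\rho,[\![N]\!]\rho\eta)&\text{if }[\![M]\!]\rho\eta=\langle\varphi\rangle,\\
@([\![M]\!]\rho\eta,[\![N]\!]\rho\eta)&\text{otherwise.}
\end{cases}
\end{aligned}
$$

Here $g$ is the label of the node of $f(M_1,\dots,M_n)$ under $\rho$. By induction on terms, the interpretation is well defined and continuous in $\eta$. The treatment of application follows untyped normalization by evaluation [7]. For closed terms we omit $\rho$ and $\eta$.

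**Lemma 8.** *If the labelled system is coherent, then the relation*

$$
M\approx' N\quad\text{iff}\quad M\approx N\text{ and }[\![M]\!]=[\![N]\!]
$$

*is a congruence. We call it the refinement of $\approx$.*

*Proof.* Induction on $M$ gives

$$
[\![M[\vec N/\vec x]]\!]\rho\eta=[\![M]\!]\ \rho[|\vec N|\rho/\vec x]\ \eta[[\![\vec N]\!]\rho\eta/\vec x].
$$

So a β-redex and its contractum have the same interpretation. For a first-order term $t$, the element $[\![t]\!]\rho\eta$ is the value of $t^\rho$ under $\eta$. Hence, by Lemma 7(2), the two sides of any instance of a rule of $R$ also have the same interpretation.

The defining clauses depend only on the classes and interpretations of immediate subterms. Therefore convertible terms have equal interpretations, and $\approx'$ is preserved by application and by the symbols of $\Sigma$. ∎

The next definition isolates the property which keeps the labelled system coherent.

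**Definition 9.** A *pattern node* is the node of some pattern under some $\rho$. A congruence is *free* if the following hold.

- **(F1)** Distinct pattern nodes have distinct values.
- **(F2)** Distinct classes have distinct unfoldings.

The *unfolding* $\mathrm{tr}(K)$ of a class $K$ is a possibly infinite tree. It is $f(\mathrm{tr}(K_1),\dots,\mathrm{tr}(K_n))$ if $K$ is the value of a pattern node $(f,K_1,\dots,K_n)$. Otherwise it is a new constant $\overline K$.

The *standard labelling* of a free congruence gives a pattern node $(f,\vec K)$ the label $f$. It gives every other node $\nu=(f,\vec K)$ its own new symbol $f_\nu$.

**Lemma 10.** *For a free congruence with its standard labelling, each $l^\rho$ is the left-hand side $l$ with only its root replaced by a new symbol. Moreover, the labelled system is coherent.*

*Proof.* Write $\hat\rho$ for the substitution $x\mapsto\mathrm{tr}(\rho(x))$. If $p$ is a pattern or a variable, then $\mathrm{tr}(|p|\rho)=p\hat\rho$, by induction on $p$. Consequently, if each of $t,t'$ is a pattern or a left-hand side, and the node of $t$ under $\rho$ is the node of $t'$ under $\rho'$, then $t\hat\rho=t'\hat\rho'$.

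By (C1), the node of a left-hand side is therefore never a pattern node. This proves the first claim, and with it (C1) for the labelled system.

For (C2) we need two facts about arbitrary first-order terms $t,t'$ over $\Sigma$.

(a) *If $t\hat\rho=\mathrm{tr}(K)$, then $|t|\rho=K$ and $t^\rho\equiv t$.*

For a variable this is (F2). If $t\equiv f(\vec t)$, then $K$ is the value of a pattern node $(f,\vec K)$ with $t_i\hat\rho=\mathrm{tr}(K_i)$. By the inductive hypothesis this is the node of $t$ under $\rho$, and the claim follows.

(b) *If $t\hat\rho=t'\hat\rho'$, then $|t|\rho=|t'|\rho'$, and $t\sigma\uparrow t'\tau$ implies $t^\rho\sigma\uparrow t'^{\rho'}\tau$ for all $\sigma,\tau$.*

If one of the terms is a variable, this follows from (a). Otherwise they have the same root symbol. By the inductive hypothesis they have the same node, and hence the same label. The inductive hypothesis also gives agreement of the labelled arguments.

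Now suppose $l^\rho\sigma\uparrow l'^{\rho'}\tau$. Restoring the root symbols gives $l\sigma\uparrow l'\tau$, so $r\sigma\uparrow r'\tau$ by (C2) for $R$. The root labels are equal, so $l$ and $l'$ have the same node, and $l\hat\rho=l'\hat\rho'$.

Cut off the values of $\hat\rho$ and $\hat\rho'$ at depth $k$, replacing the removed subtrees by $\bot$, and apply (C2). Since $k$ is arbitrary, the trees $r\hat\rho$ and $r'\hat\rho'$ clash nowhere. They contain no $\bot$, so they are equal. By (b), $r^\rho\sigma\uparrow r'^{\rho'}\tau$. ∎

To start the iteration we use the congruence with a single class, and label every node by its own symbol. The labelled system is then $R$.

**Lemma 11.** *The refinement of the one-class congruence is free. So is the refinement of any free congruence with its standard labelling.*

*Proof.* In both cases the patterns of $R$ are unchanged by labelling, and they are patterns of the labelled system. For an $\approx'$-class $K$, let $K^\circ$ be the $\approx$-class containing it. Then $K$ is determined by $K^\circ$ and $[\![K]\!]$.

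Let $(f,K_1,\dots,K_n)$ be a pattern node for $\approx'$ with value $K$. Instances of patterns belong to $\mathcal D$, so Lemma 7(1) gives

$$
[\![K]\!]=f([\![K_1]\!],\dots,[\![K_n]\!]).
$$

Moreover, $(f,K_1^\circ,\dots,K_n^\circ)$ is a pattern node for $\approx$ with value $K^\circ$. Thus $K$ determines $f$ and all $[\![K_i]\!]$. It also determines all $K_i^\circ$, either trivially or by (F1) for $\approx$. This proves (F1).

By the displayed equation, $[\![K]\!]$ arises from the $\approx'$-unfolding of $K$ by replacing each constant $\overline L$ with $[\![L]\!]$. If $\approx$ is free, then the $\approx$-unfolding of $K^\circ$ arises from the same tree by replacing each $\overline L$ with the $\approx$-unfolding of $L^\circ$. So the unfolding of $K$ determines $[\![K]\!]$. It also determines $K^\circ$, either trivially or by (F2) for $\approx$. This proves (F2). ∎

The *size* of a term is the number of nodes in its syntax tree. A congruence *separates* a set of terms if it relates no two distinct members of the set.

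**Lemma 12.** *If a free congruence separates the closed normal forms of size less than $n$, then its refinement separates those of size at most $n$.*

*Proof.* We first show by induction that, for a closed normal form $M$ of size at most $n$, the tree $[\![M]\!]$ is finite, has no leaf $\bot$, and has the following form:

- $\langle\varphi\rangle$, if $M$ is an abstraction;
- $@([\![P]\!],[\![Q]\!])$, if $M\equiv P\,Q$;
- $g([\![M_1]\!],\dots,[\![M_k]\!])$, if $M\equiv f(M_1,\dots,M_k)$ and $g$ is the label of its node.

The first case holds by definition. The second holds because $P$ is not an abstraction. In the third case, by Lemma 7(1), it suffices to show that the displayed tree belongs to $\mathcal D$.

Suppose it does not. Its arguments are finite trees in $\mathcal D$, so it must agree with $(l^\rho)^\bot$ for some left-hand side $l\equiv f(p_1,\dots,p_k)$ and some $\rho$. Equality of the root labels gives $|M_i|=|p_i|\rho$ for all $i$.

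We now descend through $l$ and $M$ together. Suppose a pattern $p\equiv h(\vec q)$ faces a subterm $N$ such that $|N|=|p|\rho$ and $[\![N]\!]$ agrees with $p^\bot$. By the inductive hypothesis, $N\equiv h(\vec N)$ and its node has the label $h$. So that node is a pattern node, and (F1) gives $|N_j|=|q_j|\rho$ for all $j$.

It follows that $M$ arises from $l$ by replacing each occurrence of each variable $x$ with a closed normal form of size less than $n$ from the class $\rho(x)$. By assumption, that class contains at most one such normal form. Hence $M$ is an instance of $l$, which is a contradiction.

Next we show, by induction on the size of $M$, that $[\![M]\!]=[\![N]\!]$ implies $M\equiv N$ for closed normal forms of size at most $n$. By the above, $M$ and $N$ have the same form at the root. For applications and function symbols we apply the inductive hypothesis to the arguments.

If $M\equiv\lambda x.P$ and $N\equiv\lambda x.Q$, choose a constant $c$ not occurring in $R$, $M$ or $N$. Applying the common function to $(|c|,[\![c]\!])$ gives $[\![P[c/x]]\!]=[\![Q[c/x]]\!]$. These are interpretations of smaller closed normal forms. So $P[c/x]\equiv Q[c/x]$, and $M\equiv N$. ∎

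**Theorem 13.** *If $R$ is coherent, then $\lambda R$ and $R$ have unique normal forms.*

*Proof.* Let $\approx_1$ be the refinement of the one-class congruence. Let $\approx_{n+1}$ be the refinement of $\approx_n$ with its standard labelling. By Lemmas 8, 10 and 11, all these relations are well defined free congruences. By Lemma 12 and induction, $\approx_n$ separates the closed normal forms of size less than $n$. Convertible closed normal forms are related by every $\approx_n$, so they are identical. ∎

## 5 Proof of the converse

A set of *recursive definitions* is a finite set of rules $g(x_1,\dots,x_n)\to t$ with distinct variables $x_i$, in which every rule has its own new root symbol $g$. The right-hand sides may contain all the new symbols.

We first extend the calculation of Section 2 to the case in which both equations have a repeated variable.

**Lemma 14.** *Suppose that in some TRS there is a term $H(x_1,x_2,x_3,x_4)$ such that*

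$$
H(z,z,\mathsf T,\mathsf F)=\mathsf T\qquad\text{and}\qquad H(\mathsf T,\mathsf F,z,z)=\mathsf F
$$

*for a variable $z$. Then $\mathsf T=\mathsf F$ holds after adding suitable recursive definitions.*

*Proof.* We calculate with pairs of terms, reading rules and conversions componentwise. For pairs $p,q$ write $H(p,q)$ for $H(p_1,p_2,q_1,q_2)$. Let $t$ be the pair $(\mathsf T,\mathsf F)$, and let $D(p,q)$ be the pair

$$
\Big(H\big(H(q,p),H(p,q),\mathsf T,\mathsf F\big),\ \ H\big(\mathsf T,\mathsf F,H(q,p),H(p,q)\big)\Big).
$$

By assumption $D(p,p)=t$ for every $p$. Define a pair $d$ of constants by $d_1\to H(d,t)$ and $d_2\to H(t,d)$. Then

$$
D(t,d)=\big(H(d_1,d_2,\mathsf T,\mathsf F),\ H(\mathsf T,\mathsf F,d_1,d_2)\big)=d.
$$

Define a pair $B$ of four-place symbols and a pair $A$ of constants by $B(x,y)\to D(B(y,x),y)$ and $A\to B(A,d)$. Then

$$
\begin{aligned}
&B(d,A)=D(B(A,d),A)=D(A,A)=t,\\
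&A=B(A,d)=D(B(d,A),d)=D(t,d)=d,\\
&t=B(d,A)=B(d,d)=B(A,d)=d.
\end{aligned}
$$

Hence $\mathsf T=d_1=H(d,t)=H(t,t)=H(t,d)=d_2=\mathsf F$. ∎

The next lemma produces such terms from any two agreeing partial terms. We write $a[U]$ for $a$ with *every* occurrence of $\bot$ replaced by the same term $U$. If $a$ is an instance of a possibly non-linear left-hand side, then so is $a[U]$.

**Lemma 15.** *Let $a\uparrow b$. Over the rules $\mathsf{if}(\mathsf T,x,y)\to x$ and $\mathsf{if}(\mathsf F,x,y)\to y$, together with suitable recursive definitions, there are terms $G(x_1,x_2,x_3,x_4)$, $U$ and $V$ such that*

$$
G(z,z,\mathsf T,\mathsf F)=a[U]\qquad\text{and}\qquad G(\mathsf T,\mathsf F,z,z)=b[V].
$$

*Proof.* Let $\mathrm{case}_i(x,y;s_1,\dots,s_m)$ abbreviate

$$
\mathsf{if}(w_1,s_1,\mathsf{if}(w_2,s_2,\dots\mathsf{if}(w_m,s_m,\mathsf T)\dots)),
$$

where $w_i\equiv x$, and $w_j\equiv y$ for $j\ne i$. Then $\mathrm{case}_i(\mathsf T,\mathsf F;\vec s)=s_i$, while $\mathrm{case}_i(z,z;\vec s)$ does not depend on $i$.

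Let $u$ be an upper bound of $a$ and $b$ containing no $\bot$. Let $\alpha_1,\dots,\alpha_m$ be the positions of $\bot$ in $a$, and let $\beta_1,\dots,\beta_n$ be those in $b$. For each position $\pi$ of $u$, carrying a symbol $f$ of arity $k$, we define three symbols. Each takes the arguments $x_1,\dots,x_4$, which we omit:

$$
\begin{aligned}
G^0_\pi&\to f(G^2_{\pi1},\dots,G^2_{\pi k}),\\
G^1_\pi&\to\begin{cases}\mathrm{case}_j(x_3,x_4;G^0_{\beta_1},\dots,G^0_{\beta_n})&\text{if }\pi=\beta_j,\\ G^0_\pi&\text{otherwise,}\end{cases}\\
G^2_\pi&\to\begin{cases}\mathrm{case}_i(x_1,x_2;G^1_{\alpha_1},\dots,G^1_{\alpha_m})&\text{if }\pi=\alpha_i,\\ G^1_\pi&\text{otherwise.}\end{cases}
\end{aligned}
$$

Take $G\equiv G^2_\varepsilon$, where $\varepsilon$ is the root position.

At the arguments $(z,z,\mathsf T,\mathsf F)$ we have $G^1_\pi=G^0_\pi$ for all $\pi$, and all the terms $G^2_{\alpha_i}$ reduce to one term $U$. Unfolding the definitions along $a$ gives $G=a[U]$.

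At the arguments $(\mathsf T,\mathsf F,z,z)$ we have $G^2_\pi=G^1_\pi$ for all $\pi$, and all the terms $G^1_{\beta_j}$ reduce to one term $V$. Unfolding along $b$ gives $G=b[V]$. ∎

Now divide the signature into *defined symbols* and *constructors*. We assume that there are infinitely many constructors of each arity, among them $\mathsf T$ and $\mathsf F$. A *constructor term* consists of constructors and variables. In a *constructor system*, each left-hand side is a defined symbol applied to constructor terms. A *δ-system* is a constructor system whose right-hand sides are constructor terms. The three systems in the introduction are δ-systems.

An *orthogonal extension* of a constructor system $R$ is a left-linear constructor system without critical pairs whose left-hand sides have new root symbols. Its right-hand sides are unrestricted. Recursive definitions are an example. Another is the system $\Delta$ of *destructors*, with the following rules for all constructors $c\ne c'$:

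$$
\mathsf{sel}_{c,i}(c(\vec x))\to x_i\qquad
\mathsf{if}_{c,c'}(c(\vec x),y,z)\to y\qquad
\mathsf{if}_{c,c'}(c'(\vec x),y,z)\to z.
$$

We identify $\mathsf{if}$ with $\mathsf{if}_{\mathsf T,\mathsf F}$.

**Theorem 16.** *For a δ-system $R$ the following are equivalent.*

1. *$R$ is coherent.*
2. *$\lambda(R\cup P)$ has UN for every orthogonal extension $P$.*
3. *$R\cup P$ has UN for every finite orthogonal extension $P$.*
4. *$R\cup P$ is consistent for every finite orthogonal extension $P$.*
5. *$\lambda(R\cup\Delta)$ is consistent.*

*For finite $R$ these properties are decidable.*

*Proof.* Let $R$ be coherent and let $P$ be an orthogonal extension. The union is a constructor system, so it satisfies (C1). An instance of a left-hand side of $P$ agrees with no instance of the left-hand side of another rule, so the union satisfies (C2). Thus (1) implies (2) by Theorem 13. Clearly (2) implies (3) and (5), and (3) implies (4).

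Suppose $R$ is not coherent. We refute (4) and (5). Since (C1) holds, there are rules and substitutions such that $l\sigma\uparrow l'\tau$, while $r\sigma$ and $r'\tau$ clash. Defined symbols occur in these rules only at the roots of the left-hand sides. So, after an injective renaming, we may assume that all function symbols in $\sigma$ and $\tau$ are constructors.

Let $\pi$ be a minimal position of a clash, with the constructor $c$ in $r\sigma$ and $c'$ in $r'\tau$. Above $\pi$ the two terms have the same constructors. Hence a single composition $\mathrm{sel}_\pi$ of selectors extracts the subterm at $\pi$ from both.

Apply Lemma 15 to $l\sigma$ and $l'\tau$. Using the two rules we get

$$
G(z,z,\mathsf T,\mathsf F)=(l\sigma)[U]=(r\sigma)[U],\qquad
G(\mathsf T,\mathsf F,z,z)=(l'\tau)[V]=(r'\tau)[V].
$$

Therefore $H\equiv\mathsf{if}_{c,c'}(\mathrm{sel}_\pi(G),\mathsf T,\mathsf F)$ satisfies the assumption of Lemma 14. We obtain $\mathsf T=\mathsf F$, and so $x=\mathsf{if}(\mathsf T,x,y)=\mathsf{if}(\mathsf F,x,y)=y$. Only finitely many destructor rules and recursive definitions were used, which refutes (4).

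By the multiple fixed point theorem [3], the recursive definitions have solutions up to β-conversion in $\lambda(R\cup\Delta)$. Substituting these solutions into the conversion refutes (5). Decidability follows from Proposition 4. ∎

For example, the subtraction rules $\mathsf s(x,x)\to0$ and $\mathsf s(x,0)\to x$ are not coherent. In this case no destructors are needed. For any term $M$, the term $D(x,y)\equiv\mathsf s(M,\mathsf s(x,y))$ satisfies $D(x,x)=M$ and $D(M,0)=0$. The calculation in Section 2 then gives $M=0$. So the subtractive equations are inconsistent with the λ-calculus, contrary to the claim in [4].

Theorem 16 also limits what can be proved for general constructor systems. Let $R^\flat$ be the δ-system obtained from $R$ by replacing the defined symbols in right-hand sides with fresh constructors, one for each symbol. A criterion which treats right-hand sides as uninterpreted terms passes from $R$ to $R^\flat$.

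**Corollary 17.** *Let $\mathcal C$ be a class of consistent constructor systems which is closed under $R\mapsto R^\flat$ and under adding finite orthogonal extensions. Then every member of $\mathcal C$ is coherent.*

*Proof.* A violation of (C2) in $R$ is also a violation in $R^\flat$, since the replacement leaves the left-hand sides unchanged and removes no clash. Apply Theorem 16. ∎

Finally we consider criteria which inspect only left-hand sides. No constructor discipline is assumed here. Let $L$ be a set of non-variable terms, no two of which differ only in the names of variables. A TRS is *based on $L$* if it consists of one rule $l\to r_l$ for each $l\in L$, and of further left-linear rules which take part in no overlap, even after all left-hand sides are linearized. As usual, the root overlap of a rule with itself is not counted.

**Theorem 18.** *All TRSs based on $L$ have UN if and only if $L$ is strongly non-overlapping. If it is not, then some TRS based on $L$ is inconsistent.*

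*Proof.* If $L$ is strongly non-overlapping, then so is every TRS based on it, and UN follows from [11] or from Theorem 13.

Otherwise, take fresh constants $\mathsf T,\mathsf F,k$ and $k_l$ for $l\in L$, and the rules $l\to k_l$. We choose $l\in L$, a partial term $b$ agreeing with $l^\bot$, and a ground term $e\not\equiv k_l$ such that:

- $b[V]$ reduces to $e$ for every term $V$;
- no subterm of $e$ agrees with $l'^\bot$ for any $l'\in L$.

If there are distinct $l,l'\in L$ with $l^\bot\uparrow l'^\bot$, take $b\equiv l'^\bot$ and $e\equiv k_{l'}$.

If there are none, then some $l\in L$ has a proper non-variable subterm $p$ such that $p^\bot$ agrees with $l'^\bot$ for some $l'\in L$. Let $\pi_1,\dots,\pi_m$ be all the outermost positions of such subterms in $l$, and let $l_1,\dots,l_m$ be corresponding members of $L$. Obtain $b$ from $l$ by putting $l_j^\bot$ at $\pi_j$ and replacing the remaining variables by $k$. Obtain $e$ in the same way, putting $k_{l_j}$ at $\pi_j$. Then $b\uparrow l^\bot$, and $b[V]$ reduces to $e$.

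Suppose the subterm of $e$ at a position $\pi$ agrees with some $l'^\bot$. This subterm is not a fresh constant, and $l'$ has no function symbol facing a fresh constant. Hence $(l|_\pi)^\bot\uparrow l'^\bot$. If $\pi$ is not the root, this contradicts the choice of the $\pi_j$. If $\pi$ is the root, then $l'\equiv l$, but $l^\bot$ and $e$ clash at $\pi_1$. So $e$ is as required.

Add the rules $\mathsf h(k_l)\to\mathsf T$ and $\mathsf h(e)\to\mathsf F$, and the two rules for $\mathsf{if}$, with $\mathsf h$ and $\mathsf{if}$ new. Apply Lemma 15 to $l^\bot$ and $b$. The term $\mathsf h(G)$ satisfies the assumption of Lemma 14, so after adding the recursive definitions the system is inconsistent. All added rules are left-linear and have new root symbols, and by the choice of $e$ they take part in no overlap. Hence the system is based on $L$. ∎
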